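\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
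\newcommand{\bM}{\mathbf{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lag}{\mathrm{lag}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\sqe}{\sqrt{e}}
\newcommand{\Gys}{{\sqrt{0}}^{\,!}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Maps with fields and singular zero loci]{Virtual cycles of stable (quasi-)maps with fields\\ for singular zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $p$-fields theorem of Chen--Janda--Webb to singular zero loci $X$. For an arbitrary section, the cosection localized cycle lifts canonically to the locus of $p$-fields that annihilate all global sections of the sheaf $\cT^1_X$. When $\cT^1_X$ is globally generated, this gives an intrinsic, deformation invariant virtual cycle on the moduli of maps to $X$, in every genus, which satisfies the $p$-fields formula. No smoothing of $X$ is needed, even to first order. Examples show that the hypothesis cannot be dropped.
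\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the theorem of Chen--Janda--Webb \cite{CJW} on stable (quasi-)maps with $p$-fields to sections whose zero locus is singular or has excess dimension (Theorem \ref{thm:main}).

As an application, we obtain Gromov--Witten cycles in all genera for every projective local complete intersection whose sheaf $\cT^1$ of local first order deformations is globally generated (Corollary \ref{cor:stable}). We also show that there is no such theory for all local complete intersections (Proposition \ref{prop:sharp}).

Let $X\subset Y$ be the zero locus of a section $s$ of a vector bundle $E$. A $p$-field on a map $f\colon C\to Y$ is a section of $f^*E^\vee\otimes\omega_C$. The moduli space $\cM(Y,E)$ of maps with $p$-fields has a perfect obstruction theory, and $s$ determines a cosection of it. If $s$ is regular and $X$ is smooth, the localized cycle of Kiem--Li \cite{KL} satisfies
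\begin{equation}\label{eq:old}
[\cM(Y,E)]^\vir_\loc=\pm[\cM(X)]^\vir .
\end{equation}
Chang--Li \cite{CL12} proved the numerical form of \eqref{eq:old} for the quintic threefold. It was extended in \cite{KO,CL20}, and then to general targets in \cite{CJW} and, for stable maps, in \cite{Pic}. The most general versions that we know are due to Oh--Thomas \cite{OTq} and Kiem--Park \cite{KP25}. They hold for any quasi-smooth derived stack cut out of another one by a section of a two-term complex.

All of these results need the obstruction theory of $\cM(X)$ to be perfect. This fails as soon as a map contracts a component of positive genus to a singular point of $X$. The right side of \eqref{eq:old} is then undefined, and the left side lives on a space that is not proper. Virtual cycles for singular targets have instead been obtained by specialization from a smoothing, or from a log smooth structure \cite{Li,GS}. We use neither. Our only input is a section of $\cT^1_X$, which need not come from any deformation of $X$ or of a neighborhood of its singular locus.

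\subsection{Main definition and result}\label{sec:defs}

Let $X$ be a quasi-smooth derived algebraic stack of finite type over $\CC$, and let $X^0\subset X$ be an open Deligne--Mumford substack. The main examples are local complete intersections and derived zero loci in them. Put
\[
\cT^1_X=h^1(\TT_X),
\]
where $\TT_X$ is the tangent complex. This coherent sheaf vanishes exactly where $X$ is smooth. If $X$ is the derived zero locus of $s$ in a smooth variety $Y$, it is the cokernel of $ds\colon T_Y|_X\to E|_X$.

Let $\fM$ be the stack of prestable twisted curves of genus $g$ with $n$ markings. Fix an open substack $\cM(X)$ of the stack of maps from these curves to $X$ such that:
\begin{enumerate}
\item[(A1)] $\cM(X)$ is a separated Deligne--Mumford stack of finite type;
\item[(A2)] every map in $\cM(X)$ sends the generic points of its domain into $X^0$.
\end{enumerate}
Stable maps and $\epsilon$-stable quasimaps satisfy these conditions. The expected dimension is $\mathrm{vd}=\dim\fM+\chi(f^*\TT_X)$.

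\begin{definition}
Let $\cD(X)$ be the cone over $\cM(X)$ that parametrizes pairs $(f,p)$ with $p\in\Hom(f^*\cT^1_X,\omega_C)$. The \emph{base locus}
\[
j\colon\cD^\bs(X)\hookrightarrow\cD(X)
\]
is the closed substack where $p(f^*\xi)=0$ for all $\xi\in H^0(X,\cT^1_X)$.
\end{definition}

The base locus contains the zero section $\cM(X)$. By (A2), the two have the same points, and hence the same Chow groups, under the following condition:
\begin{enumerate}
\item[(G)] the global sections of $\cT^1_X$ generate it over $X^0$.
\end{enumerate}

A \emph{presentation} of $\cM(X)$ consists of a local complete intersection stack $Y$, a vector bundle $E$ on $Y$, a section $s$ with derived zero locus $X$, and an open substack $\cM(Y)$ of maps to $Y$. We require that $\cM(Y)$ satisfy (A1), that its canonical obstruction theory be perfect, and that $\cM(X)$ consist of the maps in $\cM(Y)$ that factor through $X$. Nothing is required of $s$. We write $\chi(E)$ for the locally constant function $\chi(C,f^*E)$.

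\begin{theorem}\label{thm:main}
There is a class $[\cM(X)]^\vir\in A_{\mathrm{vd}}(\cD^\bs(X))$, depending only on $X$ and $\cM(X)$, with the properties below. If \textup{(G)} holds, it is a class in $A_{\mathrm{vd}}(\cM(X))$.
\begin{enumerate}
\item For every presentation, the degeneracy locus of the cosection on $\cM(Y,E)$ is $\cD(X)$, and
\begin{equation}\label{eq:main}
[\cM(Y,E)]^\vir_\loc=(-1)^{\chi(E)}\,j_*[\cM(X)]^\vir\quad\text{in }A_*(\cD(X)).
\end{equation}
\item Over the open substack of $\cM(X)$ where the canonical obstruction theory is perfect, $[\cM(X)]^\vir$ is the class of Behrend--Fantechi \cite{BF}.
\item Let $X\to T$ be a quasi-smooth family over a smooth curve. Assume \textup{(A1)} and \textup{(A2)} for a stack $\cM(X/T)$ of maps to the fibers, and \textup{(G)} for $\cT^1_{X/T}$. Then every point of $T$ has a neighborhood $T'$ and a class $\gamma\in A_*(\cM(X/T)|_{T'})$ such that
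\[
t^!\gamma=[\cM(X_t)]^\vir\quad\text{for all }t\in T'.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $s$ is regular and $X^0$ is smooth, then (G) is automatic and $\cD(X)=\cM(X)$. Parts (1) and (2) then give \cite[Theorem 1.1.1]{CJW} for every local complete intersection $Y$, which covers both of its applications. In general $j_*$ is not injective, so \eqref{eq:main} does not determine the class. The content of the theorem is that the $p$-fields cycle has a preferred lift, which does not depend on the presentation and is constant in families.
\end{remark}

\subsection{Applications}

For stable maps, Theorem \ref{thm:main} takes the following form.

\begin{corollary}\label{cor:stable}
Let $X$ be a projective local complete intersection scheme with $\cT^1_X$ globally generated. For all $g,n,\beta$ there is a canonical class $[\Mbar_{g,n}(X,\beta)]^\vir$ of the expected dimension, and it satisfies \eqref{eq:main} for every presentation. This applies when $X$:
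\begin{enumerate}
\item[(a)] has isolated singularities;
\item[(b)] is a $d$-semistable normal crossings variety;
\item[(c)] is cut out of a smooth variety by a regular section of a bundle $E$ with $E|_X$ globally generated;
\item[(d)] is a fiber of a flat projective morphism from a smooth variety to a smooth curve.
\end{enumerate}
In case \textup{(a)}, the class is invariant under every flat projective deformation over a smooth curve, in the sense of Theorem \ref{thm:main}(3). In case \textup{(d)}, it is the specialization of the virtual cycle of the general fiber.
\end{corollary}

The varieties in (b) need not be smoothable \cite{PP}. In Section \ref{sec:example} we compute the class for a scheme whose sections of $\cT^1$ do not even lift to first order deformations.

One would like to have Corollary \ref{cor:stable} for all local complete intersections. That statement is false, already for terminal hypersurface singularities along a smooth curve. In particular, the dimension of the singular locus in (a) is optimal.

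\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item There is a hypersurface $X$ in a smooth projective variety $Y$, with terminal singularities along a smooth curve, such that $[\cM(Y,E)]^\vir_\loc$ is not the pushforward of any class on $\cM(X)$.
\item There is a flat projective family over a connected curve, whose fibers are smooth or have terminal hypersurface singularities along a smooth curve, in which two smooth fibers have different genus one Gromov--Witten invariants.
\end{enumerate}
\end{proposition}

We do not prove splitting axioms for our classes, and we do not compare them with logarithmic virtual cycles when $X$ has no smoothing.

\subsection{Contents of the paper}

By the work of Kiem--Park \cite{KP25}, the left side of \eqref{eq:main} is an Oh--Thomas cycle on $\cD(X)$. We recall this in Section \ref{sec:locus}. In Section \ref{sec:cosection} we attach to a section of $\cT^1_X$ a cosection of the symmetric obstruction theory of $\cD(X)$.

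Kiem--Park \cite{KP20} localize Oh--Thomas cycles by global isotropic cosections. Our cosection exists only locally and need not be isotropic. However, it restricts to a canonical functional on a canonical isotropic subspace of each obstruction space. Section \ref{sec:localization} shows that this suffices, by a blow-up construction in the spirit of \cite{KL,KP20}. Section \ref{sec:deformation} completes the proof of Theorem \ref{thm:main} with a Bertini theorem and a two-parameter deformation to the normal cone. Section \ref{sec:applications} contains the applications and the counterexamples.

\subsection{Conventions}

Stacks are quasi-separated with affine stabilizers, and Chow groups have rational coefficients \cite{Kr}. We replace $\fM$ by an open substack of finite type containing the image of $\cM(X)$. Universal curves are written $\pi\colon\cC\to\fM$, with relative dualizing sheaf $\omega$.

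Until Section \ref{sec:applications}, $T$ is a point or a smooth connected curve and $X$ is quasi-smooth over $T$. Cotangent complexes and normal cones of targets are relative to $T$. Those of stacks over $\cC$ are relative to $\cC\times T$, and those of moduli stacks are relative to $\fM\times T$. We abbreviate $\cD=\cD(X)$ and $\cD^\bs=\cD^\bs(X)$.

A morphism $V\to V'$ of Deligne--Mumford type has an intrinsic normal cone $\fC_V$ and a deformation space $\Def_V\to V'\times\AA^1$ \cite{Kr,Ma}. The latter is flat over $\AA^1$, whose coordinate we call $\epsilon$. It equals $V'\times\CC^*$ over $\epsilon\neq0$ and $\fC_V$ over $\epsilon=0$. It is functorial in $V$ and commutes with flat base change in $V'$.

\section{The degeneracy locus}\label{sec:locus}

\subsection{The target}\label{sec:target}

Let $\bK=T^*[-1]X$ be the shifted cotangent stack. Its classical truncation is the cone $K=\Spec\Sym\cT^1_X$. Scaling gives a $\CC^*$-action for which the $(-1)$-shifted symplectic form \cite{PTVV,Ca} has weight one. Let $K^0\subset K$ be the preimage of $X^0$.

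A section $\xi$ of $\cT^1_X$ is a function $g_\xi$ of weight one on $K$. Let $K^\bs$ be the common zero locus of the $g_\xi$ for all global sections $\xi$. We call a finite dimensional subspace $B\subset H^0(\cT^1_X)$ \emph{sufficient} if the $g_\xi$ with $\xi\in B$ already cut out $K^\bs\cap K^0$ in $K^0$ as a set. Such subspaces exist because $K$ is noetherian.

\'Etale locally, $X^0$ is the derived zero locus of functions $s_1,\dots,s_r$ on an affine open subset of $\AA^m\times T$. Put $Z=\AA^m\times\AA^r$ and $W=\sum p_is_i$. Then $\bK$ is the relative derived critical locus of $W$, and
\begin{equation}\label{eq:chart}
\TT_\bK|_K=[\,T_Z\xrightarrow{\,H\,}\Omega_Z\,]
\end{equation}
in degrees $0$ and $1$. The Hessian $H$ is symmetric, and its cokernel is $\Omega_K$. We call this a \emph{chart}; finitely many charts cover $K^0$.

In a chart, $\fC_{K^0}$ is a closed substack of $[\Omega_Z/T_Z]$. Its points over a geometric point $z\in K^0$ are therefore elements of $\Omega_K|_z$, and it makes sense to ask whether $dg_\xi(z)$ lies in a given closed substack of $\fC_{K^0}$. The deformation space $\Def_{K^0}$ has as a smooth chart the closure of
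\begin{equation}\label{eq:graph}
\{(dW_t(z)/\epsilon,\ t,\ \epsilon):\epsilon\neq0\}\subset T^*Z\times T\times\AA^1 ,
\end{equation}
taken over the open set on which $W$ is defined.

\subsection{The moduli}

For a stack with a $\CC^*$-action, a subscript $\omega$ denotes the associated bundle over $\cC$ defined by the line bundle $\omega$.

Let $\bM$ be the natural derived enhancement of $\cM(X)$. Its tangent complex $R\pi_*f^*\TT_X$ is perfect in degrees $[0,2]$. Put $\bD=T^*[-2]\bM$. By Serre duality,
\[
\LL_\bM[-2]=R\pi_*(f^*\LL_X[-1]\otimes\omega).
\]
So $\bD$ is the derived stack of sections of $\bK_\omega\to\cC$ lying over $\bM$, and its truncation is $\cD$. Under this identification, the tautological one-form of $\bD$ is the integral over the curve of the tautological one-form of $\bK_\omega$; compare \cite[\S7]{KP25}. If $u$ is the universal section, then
\[
\TT:=\TT_\bD|_\cD=R\pi_*u^*\TT_{\bK_\omega},
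\]
and the symplectic pairing on $\TT$ is the Serre duality pairing given by
\begin{equation}\label{eq:selfdual}
\TT_{\bK_\omega}[1]\simeq\LL_{\bK_\omega}\otimes\omega .
\end{equation}
A point of $\cD$ lies in $\cD^\bs$ exactly when $u$ maps its curve into $K^\bs_\omega$.

\subsection{Virtual Lagrangian cycles}\label{sec:OT}

We use the following facts.

An oriented orthogonal bundle $F$ of even rank has an Edidin--Graham class $\sqe(F)$ \cite{EG}. For an isotropic subbundle $J$,
\begin{equation}\label{eq:EG}
\sqe(F)=e(J)\,\sqe(J^\perp/J).
\end{equation}
An isotropic section $\tau$ gives a bivariant refinement $\sqe(F,\tau)$ supported on its zero locus \cite[\S3]{OT}, \cite[\S4]{KP20}.

Let $S\to\cD$ be a morphism from a quasi-projective scheme. Then $\TT|_S$ has a self-dual resolution
\begin{equation}\label{eq:resolution}
[\,G\to F\to G^\vee\,]
\end{equation}
in degrees $[0,2]$, with $F$ orthogonal of even rank \cite[\S4]{OT}. The stack $\fC_\cD\times_\cD S$ is closed in $[F/G]$. Its preimage in $F$ lies in the kernel of $F\to G^\vee$, and it is isotropic because the symplectic form is exact. Given an orientation, a cycle $[N/G]$ on $\fC_\cD\times_\cD S$ determines the class
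\[
\Gys[N/G]=\sqe(F,\tau)\cap[N]\in A_*(S),
\]
where $\tau$ is the tautological section. This is independent of the resolution and commutes with proper pushforward in $S$, so it descends to $\cD$ \cite[Appendix A]{Pa}. The virtual Lagrangian cycle is
\[
[\bD]^\lag=\Gys[\fC_\cD]\in A_{\mathrm{vd}}(\cD);
\]
see \cite[\S3]{KP25}.

A shifted cotangent stack is orientable. Since $\cD$ is a cone, an orientation is determined by its restriction to the zero section. There, a local resolution $[T^0\to T^1\to T^2]$ of $\TT_\bM$ gives $F=T^1\oplus(T^1)^\vee$. We use the orientation in which the maximal isotropic subbundle $T^1$ has sign $(-1)^{\rk T^2}$. This rule is unchanged when an acyclic complex is added to the resolution.

\subsection{Comparison with $p$-fields}

We need two theorems of Kiem--Park \cite[\S\S4--5]{KP25}, in their relative form over $\fM$. Let $\mathbf P$ be a quasi-smooth derived Deligne--Mumford stack, let $\mathcal E$ be a complex on it that is perfect in degrees $[0,1]$, and let $\bM$ be the derived zero locus of a section of $\mathcal E$. Let $\mathbf N$ be the total space of $\mathcal E^\vee[-1]$, and let $\varphi$ be the $(-1)$-shifted function on $\mathbf N$ given by pairing with the section.
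\begin{enumerate}
\item[(KP1)] The cycle of $\mathbf N$ localized by the cosection $d\varphi$ equals the virtual Lagrangian cycle of the derived critical locus of $\varphi$. The latter is oriented so that the obstruction bundle of $\mathbf N$ is positive.
\item[(KP2)] This critical locus is $T^*[-2]\bM$ as a shifted symplectic stack.
\end{enumerate}
Neither statement requires $\bM$ to be quasi-smooth.

\begin{proposition}\label{prop:KP}
Let $T$ be a point. For every presentation, the degeneracy locus in $\cM(Y,E)$ is $\cD$, and
\[
[\cM(Y,E)]^\vir_\loc=(-1)^{\chi(E)}[\bD]^\lag .
\]
Over the locus where $\bM$ is quasi-smooth, $\cD=\cM(X)$ and $[\bD]^\lag$ is the Behrend--Fantechi class.
\end{proposition}

\begin{proof}
Apply (KP1) and (KP2) to the derived enhancement of $\cM(Y)$, the complex $\mathcal E=R\pi_*f^*E$, and the section induced by $s$. Then $\mathbf N$ enhances $\cM(Y,E)$, and $d\varphi$ is the usual cosection, namely the integral of the differential of $\langle p,s\rangle$.

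It remains to compare orientations along the zero section. Locally write $\mathcal E=[E_0\to E_1]$, and let $F_Y$ be an obstruction bundle of $\cM(Y)$. Then $T^1=F_Y\oplus E_0$ and $T^2=E_1$. The obstruction bundle $F_Y\oplus E_0^\vee$ of $\mathbf N$ therefore has sign $(-1)^{\rk E_0+\rk E_1}=(-1)^{\chi(E)}$ in our orientation.

The last assertion is (KP1) with $\mathbf P=\bM$ and $\mathcal E=0$.
\end{proof}

\section{The cosection}\label{sec:cosection}

In this section, $F$ is the middle term of a resolution \eqref{eq:resolution} over some $S\to\cD$.

\subsection{Locally trivial obstructions}

Let $y$ be a point of $S$, not necessarily closed, with curve $C$. The obstruction space at $y$ is
\[
\ker(F_y\to G_y^\vee)/\im G_y=H^1(C,u^*\TT_{\bK_\omega}).
\]
Call a class \emph{locally trivial} if it vanishes \'etale locally on $C$. Equivalently, it comes from $H^1(C,\tau_{\le0}u^*\TT_{\bK_\omega})$. Let $I_y\subset F_y$ be the preimage of the locally trivial classes. Its formation commutes with field extensions.

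\begin{lemma}\label{lem:isotropic}
The subspace $I_y$ is isotropic.
\end{lemma}

\begin{proof}
The pairing of two locally trivial classes factors through $H^2$ of the derived tensor square of $\tau_{\le0}u^*\TT_{\bK_\omega}$. This complex lies in degrees $\le0$, and $C$ has coherent cohomological dimension one. So that group is zero.
\end{proof}

\subsection{The cosection defined by a section of $\cT^1$}

A section $\xi\in H^0(\cT^1_X)$ gives a morphism $g_\xi$ from $K_\omega$ to the total space of $\omega$. Its differential gives a section $u^*dg_\xi$ of $R^0\pi_*(u^*\LL_{K_\omega}\otimes\omega)$. Here $\LL_{K_\omega}$ is the cotangent complex of the classical truncation. By \eqref{eq:selfdual} there is a map
\begin{equation}\label{eq:lift}
h^1(\TT)=R^0\pi_*(u^*\LL_{\bK_\omega}\otimes\omega)\longrightarrow R^0\pi_*(u^*\LL_{K_\omega}\otimes\omega).
\end{equation}

\begin{lemma}\label{lem:theta}
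\'Etale locally on $\cD$, the section $u^*dg_\xi$ lifts through \eqref{eq:lift}. Represent the pullback of a lift by a local section $\theta$ of $\ker(F\to G^\vee)$. Then:
\begin{enumerate}
\item two choices of $\theta$ differ at every point $y$ by an element of $I_y$;
\item $\theta$ is orthogonal to the preimage of $\fC_\cD$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $Q$ of $\LL_{\bK_\omega}|_{K_\omega}\to\LL_{K_\omega}$ lies in degrees $\le-2$. Hence $R^0\pi_*(u^*Q\otimes\omega)=0$, and \eqref{eq:lift} is surjective. Its kernel is the image of $R^{-1}\pi_*(u^*Q\otimes\omega)$. Since $h^{-1}(u^*Q)=0$, the classes in this kernel vanish locally on the curve, and they remain locally trivial on each fiber. This proves (1).

For (2), view the lift as a local section of $h^{-1}(\LL_\bD|_\cD)$. We must show that it maps to zero in $h^{-1}(\LL_\cD)$. Composition with $g_\xi$ maps $\cD$ to the stack $\mathbb H$ of sections of $\omega$, which is the Hodge bundle. The canonical obstruction theory of a stack of sections is functorial in the target \cite[Appendix A]{CJW}. So the image of the lift in $h^{-1}(\LL_\cD)$ comes from $h^{-1}(\LL_{\mathbb H}|_\cD)$. This sheaf is zero because $\mathbb H$ is a vector bundle over $\fM$. This is the argument of \cite[Lemma 4.1.1]{CJW}.
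\end{proof}

We make no claim that $\langle\theta,\theta\rangle$ vanishes.

\subsection{Evaluation}

Let $\cC^0\subset\cC\times_\fM\cD$ be the open substack of smooth, nonstacky points that map into $X^0$. By (A2) it is dense in every fiber. The morphism $u\colon\cC^0\to K^0_\omega$ lies over $\cC\times T$, so it induces
\begin{equation}\label{eq:evdef}
\Def_{\cC^0}\longrightarrow(\Def_{K^0})_\omega .
\end{equation}
Since $\cC\to\fM$ is flat, the source is open in $\Def_\cD\times_\fM\cC$. Over $\epsilon=0$ we obtain
\[
\mathrm{ev}\colon\fC_\cD\times_\cD\cC^0\longrightarrow(\fC_{K^0})_\omega .
\]

Let $R$ be a strictly henselian local ring with a map $\Spec R\to S$, and let $A$ be a section of $\cC^0$ over $R$. Trivialize $\omega|_A$ and lift $u(A)$ to a chart. Restriction to $A$ is represented by a chain map from \eqref{eq:resolution} to \eqref{eq:chart}. Denote its component in degree one by
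\[
\rho\colon F_R\to\Omega_{Z,R}.
\]
Since $u$ extends to the derived stacks, $\rho$ represents $\mathrm{ev}$ on normal cones. By the construction of $\theta$,
\begin{equation}\label{eq:rhotheta}
\rho(\theta)\equiv dg_\xi\pmod{\im H}.
\end{equation}
For $w\in T_{Z,R}$ with $Hw=0$, define $w^\sharp\in F_R$ by $\langle w^\sharp,v\rangle=\rho(v)(w)$. As $H$ is symmetric, $w^\sharp$ lies in the kernel of $F_R\to G_R^\vee$.

\begin{lemma}\label{lem:sharp}
Let $y\in\Spec R$. Suppose that on the curve over $y$ the sheaf $h^1(u^*\TT_{\bK_\omega})$ is locally free at $A$. Then $w^\sharp(y)\in I_y$.
\end{lemma}

\begin{proof}
Write $\mathcal F=u^*\TT_{\bK_\omega}$ on this curve. The Serre dual of restriction to $A$ is the connecting map
\[
H^0(\mathcal F(A)|_A)\to H^1(C,\mathcal F),
\]
and the class of $w^\sharp(y)$ is the image of $w(y)$, up to sign. This class vanishes away from $A$. Near $A$ the differential of the two-term complex $\mathcal F$ has constant rank. So $w(y)$ extends to a local cocycle of $\mathcal F(A)$, and the class vanishes near $A$ as well.
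\end{proof}

\section{Localization to the base locus}\label{sec:localization}

\subsection{Admissible cycles}

Let $U$ be a point or a smooth curve, with a morphism to $T$. A subscript $U$ denotes base change along $U\to T$. Fix $\xi=\sum h_i\xi_i$ with $h_i\in H^0(\OO_U)$ and $\xi_i\in H^0(\cT^1_X)$. We define $dg_\xi$ and $\theta$ by linearity, so that Lemma \ref{lem:theta} and \eqref{eq:rhotheta} hold over $\cD_U$.

\begin{definition}\label{def:admissible}
The section $\xi$ \emph{avoids} a closed substack $\fL\subset(\fC_{K^0})_U$ if $dg_\xi(z)\notin\fL$ for every geometric point $z$ of $(K^0\smallsetminus K^\bs)_U$.

A closed substack $\fZ\subset(\fC_\cD)_U$ is \emph{admissible} if $\xi$ avoids some closed $\CC^*$-invariant $\fL$ such that $\mathrm{ev}$ maps the points of $\fZ\times_\cD\cC^0$ into $\fL_\omega$.
\end{definition}

\begin{proposition}\label{prop:localize}
Every admissible $\fZ$ of pure dimension determines a class $\Gys_\xi[\fZ]\in A_*(\cD^\bs_U)$, independent of $\fL$, with the following properties.
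\begin{enumerate}
\item Its pushforward to $\cD_U$ is $\Gys[\fZ]$.
\item If $U$ is a curve and $\fZ$ is flat over $U$, then $x^!\,\Gys_\xi[\fZ]=\Gys_{\xi(x)}[\fZ_x]$ for every closed point $x\in U$.
\item Suppose \textup{(G)} holds, $U$ is a point $t\in T$, and $\fZ\subset\fC_{\cD(X_t)}$ is admissible for $X_t$. Then the class is the same whether it is formed for $X$ or for $X_t$.
\end{enumerate}
\end{proposition}

The proof takes the rest of this section. Fix $\fZ$ and $\fL$, a quasi-projective scheme $S\to\cD_U$, and a resolution \eqref{eq:resolution}.

\subsection{A compactification}

Let $N\subset F$ be the preimage of $\fZ$, with its reduced structure. Let $P$ be its closure in $\PP(F\oplus\OO)$, and let $P^\bs\subset P$ be the preimage of $\cD^\bs$. Following \cite[\S3]{OT}, give $F\oplus\OO\oplus\OO$ the pairing
\[
\langle(v,b,c),(v',b',c')\rangle=\langle v,v'\rangle+bc'+b'c .
\]
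The tautological line $\ell\subset F\oplus\OO\oplus0$ on $P$ is isotropic. Put $F'=\ell^\perp/\ell$.

At $v\in N$ the line $\ell$ is spanned by $(v,1,0)$, and $v'\mapsto(v',0,-\langle v',v\rangle)$ identifies $F$ with $F'$. Orient $F'$ compatibly with this identification. The section $(0,-1,0)$ of $F'$ is isotropic. It is the tautological section on $N$, and it has no zeros on $P\smallsetminus N$. Hence, for an integral $N_1\subset N$ with closure $\overline N_1\subset P$,
\begin{equation}\label{eq:compact}
\sqe(F,\tau)\cap[N_1]\quad\text{and}\quad\sqe(F')\cap[\overline N_1]\quad\text{have the same image in }A_*(S).
\end{equation}

For $y\in P$, define
\[
J_y=\text{the image of }\big(I_y\oplus0\oplus k(y)\big)\cap\ell^\perp\text{ in }F'_y .
\]
It is isotropic by Lemma \ref{lem:isotropic}. By Lemma \ref{lem:theta}(2), the vector $(\theta,1,0)$ lies in $\ell^\perp$. Pairing with it defines, \'etale locally on $P$, a regular functional
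\[
a\colon F'\to\OO .
\]
By Lemmas \ref{lem:isotropic} and \ref{lem:theta}(1), the restriction of $a$ to $J_y$ does not depend on the choice of $\theta$.

The dimension of $J_y$ varies with $y$. The next lemma shows that $a$ stays nonzero on limits of these subspaces.

\begin{lemma}\label{lem:valuation}
Let $R$ be a valuation ring of finite rank with algebraically closed fraction field. Let $\Spec R\to P$ send the generic point into $N$ and the closed point outside $P^\bs$. Then there is $k\in F'_R$ such that $a(k)$ is a unit and $k(y)\in J_y$ for every $y\in\Spec R$.
\end{lemma}

\begin{proof}
The ring $R$ is strictly henselian, and it has finitely many primes, all with algebraically closed residue fields. The closed fiber of the curve has a component whose general point maps into $(K^0\smallsetminus K^\bs)_\omega$. On each of the finitely many fibers, $h^1(u^*\TT_{\bK_\omega})$ is locally free away from finitely many points. Each of these points has a unique specialization in the closed fiber. Choose a general point of the component, distinct from these specializations, and extend it to a section $A$ of $\cC^0$ over $R$. Then Lemma \ref{lem:sharp} applies at every $y\in\Spec R$.

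Let $v\in F\otimes\operatorname{Frac}R$ be the image of the generic point. Let $\Lambda\subset\Omega_{Z,R}\oplus R$ be the direct summand whose generic fiber is spanned by $(\rho(v),1)$ and $\im H\oplus0$. Let $L\subset\Omega_{Z,R}$ be the preimage of $\fL$. By admissibility, the generic fiber of $L$ contains the affine space $\rho(v)+\im H$.

Any vector $(\alpha_0,1)$ in the closed fiber of $\Lambda$ lifts to a vector $(\alpha,1)\in\Lambda$. Then $\alpha$ lies in $L$ generically, so $\alpha_0\in L$ because $L$ is closed. Since $\xi$ avoids $\fL$, it follows that $(dg_\xi,1)$ is not in the closed fiber of $\Lambda$; here we use any lift of $dg_\xi$ to $\Omega_{Z,R}$. As $\Lambda$ is a direct summand, there is $(w,c)\in T_{Z,R}\oplus R$ that annihilates $\Lambda$ and for which $dg_\xi(w)+c$ is a unit.

Annihilating $\Lambda$ means that $Hw=0$ and $\rho(v)(w)+c=0$. So $k=(w^\sharp,0,c)$ is defined, and it is orthogonal to $\ell$ generically, hence over $R$. Lemma \ref{lem:sharp} gives $k(y)\in J_y$ for all $y$. By \eqref{eq:rhotheta}, $a(k)=dg_\xi(w)+c$.
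\end{proof}

\subsection{Localized classes}

Let $V\to P$ be a proper morphism from an integral scheme. Call $V$ \emph{prepared} if the subspace $J_\eta$ at its generic point extends to a subbundle $J_V\subset F'|_V$. Every $V$ has a prepared modification, obtained by taking a closure in a Grassmann bundle. The subbundle $J_V$ is isotropic. The local functionals $a$ agree on it generically, hence everywhere, so they define a section $a$ of $J_V^\vee$.

For an isotropic subbundle $J$ on which $a$ is well defined, put
\[
c(J)=(-1)^{\rk J}\,e(J^\vee,a)\,\sqe(J^\perp/J),
\]
where $e(J^\vee,a)$ is the localized top Chern class \cite[\S14.1]{Fu}. By \eqref{eq:EG}, this is a bivariant refinement of $\sqe(F')$ supported where $a|_J$ vanishes. If $J'\subset J$ is a subbundle, the Whitney formula and \eqref{eq:EG} give
\begin{equation}\label{eq:sub}
c(J)=c(J')\quad\text{as classes supported where $a|_{J'}$ vanishes.}
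\end{equation}

\begin{lemma}\label{lem:compare}
Let $V$ be prepared.
\begin{enumerate}
\item If $V$ maps into $P\smallsetminus N$, then $a|_{J_V}$ has no zeros.
\item Otherwise the zeros of $a|_{J_V}$ lie over $P^\bs$. Moreover, if $V'$ is a prepared modification of an integral closed subscheme of $V$, then
\[
c(J_V)\cap[V']=c(J_{V'})\cap[V']\quad\text{in }A_*(V'\times_PP^\bs).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the vector $(0,0,1)$ is a section of $J_V$ on which $a$ equals $1$.

In case (2), let $y\in V$ lie outside the preimage of $P^\bs$. Choose a valuation ring $R$ of the algebraic closure of $\CC(V)$ with center $y$. The vector $k$ of Lemma \ref{lem:valuation} lies in $J_V$ generically, hence over $R$. So $a|_{J_V}$ is nonzero at $y$.

For the last assertion we may modify $V'$ further. So assume that the generic intersection of $J_V|_{V'}$ and $J_{V'}$ extends to a subbundle $J'$ of both. By \eqref{eq:sub}, it suffices to show that $a|_{J'}$ is nonzero at every $y\in V'$ outside the preimage of $P^\bs$.

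Choose a valuation ring of the algebraic closure of $\CC(V)$ centered at the generic point of the image of $V'$. Its residue field contains $\CC(V')$. Choose a valuation ring of this residue field centered at $y$. The composite is a valuation ring $R$ of finite rank, with a prime $\mathfrak p$ such that $\Spec R/\mathfrak p$ dominates $V'$ and has center $y$. Let $k$ be given by Lemma \ref{lem:valuation}. As before, $k$ is a section of $J_V$ over $R$. At $\mathfrak p$ it also lies in $J_{V'}$, and hence in $J'$. So $k$ is a section of $J'$ over $R/\mathfrak p$, and $a(k)$ is a unit.
\end{proof}

Let $S^\bs\subset S$ be the preimage of $\cD^\bs$. For an integral closed $N_1\subset N$, choose a prepared modification $V$ of $\overline N_1$ and define
\[
\kappa[N_1]=(V\to S)_*\big(c(J_V)\cap[V]\big)\in A_*(S^\bs).
\]
By the projection formula this is independent of $V$. Extend $\kappa$ linearly to cycles.

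Let $V$ be prepared, with generic point over $N$, and let $\alpha$ be any cycle on $V$. Write $\alpha_N$ for the restriction to $N$ of its pushforward to $P$. Then
\begin{equation}\label{eq:key}
(V\to S)_*\big(c(J_V)\cap\alpha\big)=\kappa(\alpha_N).
\end{equation}
Indeed, we may take $\alpha$ integral and use Lemma \ref{lem:compare}(2) to replace $J_V$ by $J_{V'}$. If $V'$ maps into $P\smallsetminus N$, both sides vanish by Lemma \ref{lem:compare}(1). Otherwise, after a modification, $J_{V'}$ and $a$ are pulled back from a prepared modification of the image of $V'$ in $P$. The projection formula then gives \eqref{eq:key}.

\subsection{Proof of Proposition \ref{prop:localize}}

For a cycle $[N_1/G]$ on $\fZ\times_{\cD_U}S$, set $\Gys_\xi[N_1/G]=\kappa[N_1]$. By the projection formula, this commutes with proper pushforward in $S$ when the resolution is pulled back.

We check that it is independent of the resolution. We may assume that $N_1$ is integral and dominates $S$. After modifying $S$, we may also assume that the generic image of $G$ extends to a subbundle $G'\subset F$. Then $N_1$ lies in $(G')^\perp$ and is invariant under $G'$. The orthogonal bundle
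\[
O=(G')^\perp/G'=h^1(\TT|_S)/\text{torsion}
\]
and the subvariety $N_2=N_1/G'\subset O$ do not depend on the resolution. Neither do the image in $O$ of the generic subspace $I_\eta$ and the images of the local sections $\theta$.

Over the closure $\overline N_2\subset\PP(O\oplus\OO)$, let $\tilde\ell\subset(G')^\perp\oplus\OO$ be the preimage of the tautological line. Then $\PP(\tilde\ell)$ is a modification of $\overline N_1$. On it, $\tilde\ell/\ell$ is an isotropic subbundle of $F'$. Generically this subbundle is the image of $G'$, so it is contained in $J$ and $a$ vanishes on it. Its reduction is the bundle formed from $O$ in the way $F'$ is formed from $F$. Hence $c(J)$ is $e(\tilde\ell/\ell)$ times the pullback of the corresponding class for $(O,N_2)$. Since $e(\tilde\ell/\ell)$ has degree one on the fibers of $\PP(\tilde\ell)$, the class $\kappa[N_1]$ is computed from $(O,N_2)$ alone.

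Now choose, by Chow's lemma, a proper surjection $S\to\cD_U$ from a quasi-projective scheme. Every cycle on $\fZ$ lifts to a cycle on $\fZ\times_{\cD_U}S$. Two lifts differ by the difference of the two pushforwards of a cycle over the quasi-projective scheme $S\times_{\cD_U}S$. So $\Gys_\xi$ descends to cycles on $\fZ$, just as $\Gys$ does. The substack $\fL$ does not enter its definition.

Property (1) follows from \eqref{eq:compact}. For (2), lift $[\fZ]$ to a cycle whose components $[N_1/G]$ dominate $U$. For each component, take a prepared modification $V$ of $\overline N_1$. The bivariant class $c(J_V)$ commutes with $x^!$. Applying \eqref{eq:key} to $\alpha=[V_x]$ gives $x^!\kappa[N_1]=\kappa[(N_1)_x]$. The proof of \eqref{eq:key} takes place over the image of $\alpha$, so this equality holds in the Chow group of the fiber over $x$. Summing over components gives (2).

Finally, the subspaces $I_y$ depend only on the fiber $X_t$. A lift $\theta$ for $X$ restricts to a lift for $X_t$. This gives (3). \qed

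\section{Deformation to the normal cone}\label{sec:deformation}

\subsection{A Bertini theorem}

The normal cone of a critical locus is Lagrangian in the ambient cotangent bundle \cite[Theorem 4.9]{Be}. We need a variant of this fact for limits that need not be cones.

Let $t\in T$ be a closed point. Call a closed substack $\fL$ of the fiber of $\fC_{K^0}$ over $t$ a \emph{limit of graphs} if the following holds in each chart of a finite cover. The preimage $L\subset T^*Z$ of $\fL$ is the special fiber of a flat family over a smooth curve, and the other fibers of this family are graphs of one-forms $dW_{t'}/\epsilon$.

\begin{lemma}\label{lem:bertini}
Let $\fL$ be a limit of graphs, and let $B$ be sufficient. Then a general $\xi\in B$ avoids $\fL$.
\end{lemma}

\begin{proof}
Work in a chart. Let $\lambda$ be the tautological one-form on $T^*Z$. Let $\mu$ be the function on $T^*Z$ given by pairing with the Euler field $\sum p_i\partial_{p_i}$. On the graph of $dW'$, with $W'$ linear in $p$, we have $\lambda=dW'$ and $\mu=W'$. So $\lambda-d\mu$ vanishes on such a graph.

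After a finite base change and normalization, the family defining $L$ is smooth at the generic points of its special fiber. The relative form $\lambda-d\mu$ vanishes there by continuity. So $\lambda-d\mu$ vanishes on a resolution of $L_{\mathrm{red}}$. By generic smoothness, it then pulls back to zero on every smooth variety that maps to $L$.

Extend the functions $g_\xi$ to the ambient space of the chart, linearly in $p$ and in $\xi\in B$. Put
\[
\Gamma=\{(z,\xi):z\in K_t\smallsetminus K^\bs,\ dg_\xi(z)\in L\}.
\]
Pull $\lambda-d\mu$ back along $(z,\xi)\mapsto dg_\xi(z)$. Its value on a tangent vector $(\dot z,\dot\xi)$ is $-g_{\dot\xi}(z)$. So $g_{\dot\xi}(z)=0$ for every tangent vector to the smooth locus of $\Gamma_{\mathrm{red}}$.

If $\Gamma$ dominated $B$, the projection would be a submersion at some smooth point $(z,\xi)$. Then $g_{\dot\xi}(z)=0$ for all $\dot\xi\in B$, contradicting $z\notin K^\bs$.
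\end{proof}

\subsection{The virtual cycle}

Let $T$ be a point. Call $\xi$ \emph{transverse} if it avoids $\fC_{K^0}$. By \eqref{eq:graph}, $\fC_{K^0}$ is a limit of graphs, so a general element of any sufficient subspace is transverse. For such $\xi$, the whole cone $\fC_\cD$ is admissible.

\begin{definition}\label{def:vir}
For transverse $\xi$, set $[\cM(X)]^\vir=\Gys_\xi[\fC_\cD]\in A_{\mathrm{vd}}(\cD^\bs)$.
\end{definition}

\begin{lemma}\label{lem:independent}
This class does not depend on $\xi$.
\end{lemma}

\begin{proof}
Any two transverse sections lie in a common sufficient subspace $B$. So it is enough to compare a transverse $\xi_0$ with a general $\xi_1\in B$. All but finitely many points of the line through them are transverse, so the transverse points form an open subset $U\subset\AA^1$ containing both. Apply Proposition \ref{prop:localize}(2) to $\fC_\cD\times U$. We obtain a class on $\cD^\bs\times U$ that restricts to the two given classes. It extends to $\cD^\bs\times\AA^1$, so all its restrictions agree.
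\end{proof}

Shrinking $X^0$ subject to (A2) preserves transversality and does not change $\Gys_\xi$. So the class is also independent of $X^0$.

\subsection{Specialization}

Now let $T$ be a curve, assume (G), and fix a point $0\in T$. We cannot apply Proposition \ref{prop:localize} to all of $\fC_\cD$, because the fiber of $\fC_{K^0}$ over $0$ may be too large to be a limit of graphs. We first flatten the deformation spaces.

Every component of $\Def_\cD$ and of $\Def_{K^0}$ dominates the smooth surface $T\times\AA^1$, and both spaces are reduced. So they are flat away from finitely many points of this surface, and those points lie on $\epsilon=0$. Shrink $T$ so that only the origin $(0,0)$ remains.

By the flattening theorem \cite[Th\'eor\`eme 5.2.2]{RG}, applied to smooth atlases, there is a sequence of point blow-ups
\[
\Pi\to T\times\AA^1
\]
over the origin such that the strict transforms $\fZ$ of $\Def_\cD$ and $\fL$ of $\Def_{K^0}$ are flat over $\Pi$. Let $\Pi_0\subset\Pi$ be the preimage of $\{\epsilon=0\}$. For a closed point $x\in\Pi_0$, the fibers $\fZ_x$ and $\fL_x$ are closed substacks of fibers of $\fC_\cD$ and $\fC_{K^0}$. We record three facts about them.
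\begin{enumerate}
\item[(i)] Over $\Pi_0$, the morphism $\mathrm{ev}$ maps $\fZ\times_\cD\cC^0$ into $\fL_\omega$, and $\fL$ is $\CC^*$-invariant. This holds because \eqref{eq:evdef} and the $\CC^*$-action preserve strict transforms.
\item[(ii)] Each $\fL_x$ is a limit of graphs. To see this, restrict the flat family to a smooth curve through $x$ that is not contained in $\Pi_0$, and use \eqref{eq:graph}.
\item[(iii)] Let $x_t$ be the point where the strict transform of $\{t\}\times\AA^1$ meets $\Pi_0$. Then $\fZ_{x_t}=\fC_{\cD(X_t)}$ and $\fL_{x_t}=\fC_{K^0_t}$. Indeed, the restriction of $\fZ$ to that line and the deformation space of $\cD(X_t)$ are closed substacks of $\Def_\cD|_t$. Both are flat over $\AA^1$, and they agree for $\epsilon\neq0$, so they are equal. The same applies to $\fL$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class is given by Definition \ref{def:vir} and Lemma \ref{lem:independent}; no presentation enters its construction. By Proposition \ref{prop:localize}(1), $j_*[\cM(X)]^\vir=[\bD]^\lag$. So parts (1) and (2) follow from Proposition \ref{prop:KP}.

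For part (3), let $\Gamma_0\cong T$ be the strict transform of $\{\epsilon=0\}$, and let $y_0$ be its point over $0$. The fiber of $\Pi$ over the origin is a point or a tree of smooth rational curves. So there are exceptional curves $\Gamma_1,\dots,\Gamma_k$, with $k\geq0$, and points $y_1,\dots,y_k$ such that $y_{i-1},y_i\in\Gamma_i$ and $y_k=x_0$.

Fix a sufficient subspace $B$. The set of $(x,\xi)\in\Gamma_i\times B$ such that $\xi$ does not avoid $\fL_x$ is constructible. By (ii) and Lemma \ref{lem:bertini}, its fibers over $\Gamma_i$ have dimension less than $\dim B$. So a general $\xi\in B$ avoids $\fL_x$ at $y_0,\dots,y_k$ and at all but finitely many other points $x$ of each $\Gamma_i$. Remove these finitely many points to obtain open subsets $U_i\subset\Gamma_i$. By (i), $\fZ|_{U_i}$ is admissible. Put
\[
\gamma_i=\Gys_\xi[\fZ|_{U_i}]\in A_*(\cM(X/T)\times_TU_i).
\]
By Proposition \ref{prop:localize}(2), $x^!\gamma_i=\Gys_\xi[\fZ_x]$ for all $x\in U_i$.

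For $i\ge1$, the class $\gamma_i$ lives on $\cM(X_0)\times U_i$, with $U_i$ open in $\PP^1$. So its restrictions at $y_{i-1}$ and $y_i$ agree. Following the chain, we get
\[
y_0^!\gamma_0=\Gys_\xi[\fZ_{y_0}]=\dots=\Gys_\xi[\fZ_{x_0}]=[\cM(X_0)]^\vir .
\]
The last equality uses (iii) and Proposition \ref{prop:localize}(3). For the same reasons, $t^!\gamma_0=[\cM(X_t)]^\vir$ at every other point $t$ of $U_0\subset T$. So we may take $T'=U_0$ and $\gamma=\gamma_0$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Application to stable maps}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Apply Theorem \ref{thm:main} with $X^0=X$ and $\cM(X)=\Mbar_{g,n}(X,\beta)$. We check (G) in each case.

In (a), $\cT^1_X$ has finite support. In a flat projective deformation, the family is a local complete intersection near $X$, and the support of the relative sheaf $\cT^1$ is finite over a neighborhood of the given point of the base. Over an affine neighborhood this support is affine, so (G) holds for the family.

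In (b), $d$-semistability means that $\cT^1_X$ is isomorphic to the structure sheaf of the singular locus \cite{Fr}. In (c), $\cT^1_X$ is a quotient of $E|_X$.

In (d), the relative sheaf $\cT^1$ is a quotient of the pullback of the tangent bundle of the curve. So (G) holds for the family after shrinking the curve. Parts (2) and (3) of Theorem \ref{thm:main} then identify the class with the specialization of the usual virtual cycle. Here we use that $\gamma_0$ restricts to the relative virtual cycle over the smooth fibers, by Proposition \ref{prop:localize}(1).
\end{proof}

\subsection{A target with no first order smoothing}\label{sec:example}

Let $V$ be a smooth connected projective variety. Let $X\to\Spec\CC[x]/(x^2)$ be a first order deformation of $V$ that does not extend to second order. As a scheme over $\CC$, $X$ is a local complete intersection with $\cT^1_X=\OO_V$. So Corollary \ref{cor:stable} applies.

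The generator of $\cT^1_X$ does not come from a deformation of $X$ over $\CC[\delta]/(\delta^2)$. Such a deformation would locally be $V\times\{x^2=\delta\}$. Two local lifts of $x$ with square $\delta$ agree modulo $x^3$. So the subscheme $\{x^3=0\}$ would extend the deformation $X$ of $V$ to second order, contrary to our assumption.

We can still compute the class. Pulling $X$ back along $x\mapsto tx$ gives a family over $\AA^1$ that satisfies (G). Its reduced moduli space is constant. Its fiber over $t=0$ is $V\times\{x^2=0\}$, which is a fiber of the map $x^2\colon V\times\AA^1\to\AA^1$. Applying Theorem \ref{thm:main}(3) to both families gives
\[
[\Mbar_{g,n}(X,\beta)]^\vir=2\,[\Mbar_{g,n}(V,\beta)]^\vir .
\]

\subsection{Failure without global generation}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Let $Y$ be the bundle of lines in $\OO\oplus\OO(-1)^{\oplus5}$ over $\PP^1$, with fiber coordinates $x_0,\dots,x_5$. Put
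\[
E=\OO_Y(2)\otimes\OO_{\PP^1}(-2),\qquad s=x_1^2+\dots+x_5^2 .
\]
The zero locus $X$ is singular exactly along the section $\Gamma=\{x_1=\dots=x_5=0\}$. There it has transversal ordinary double points of dimension four, which are terminal.

Take $\cM(Y)=\Mbar_{0,0}(Y,[\Gamma])$. The bundle $\OO_Y(1)$ is globally generated, and $\Gamma$ is the only curve on which it has degree zero. The normal bundle of $\Gamma$ is $\OO(-1)^{\oplus5}$. So $\cM(Y)$ is one unobstructed point, and $\cM(X)$ is the same point. Since $E^\vee|_\Gamma\otimes\omega_\Gamma\cong\OO_\Gamma$, the space $\cM(Y,E)$ is $\AA^1$, with zero obstruction sheaf. Its localized virtual cycle is $[\AA^1]$, which is not pushed forward from a point.

(2) This example is modeled on the deformation theory of normal crossings in \cite{Fr}. Let $\Gamma$ be an elliptic curve. For $\eta\in\Pic^0(\Gamma)$ and $c\in H^0(\eta^2)$, put
\[
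X_{\eta,c}=\{x_1^2+\dots+x_5^2=c\,x_0^2\}\subset\PP(\OO\oplus\eta^{\oplus5}).
\]
Fix $\eta_1$ of order two. Attach the lines $H^0(\OO)$ and $H^0(\eta_1^2)$ to $\Pic^0(\Gamma)$ at the points $\OO$ and $\eta_1$, and take $c=0$ along $\Pic^0(\Gamma)$. The varieties $X_{\eta,c}$ form a flat projective family over this connected curve. For $c=0$ the singularities are as in (1). For $c\neq0$ we get a flat bundle over $\Gamma$ whose fiber is a smooth quadric $Q^4$. Its monodromy is trivial if $\eta=\OO$, and is the reflection $x_0\mapsto-x_0$ if $\eta=\eta_1$.

Count unmarked stable maps of genus one that have degree one over $\Gamma$ and degree zero on $\OO(1)$. This line bundle is nef and relatively ample, so these maps are exactly the flat sections. Their moduli space is the fixed locus $\Phi\subset Q^4$ of the monodromy. It is smooth, with obstruction bundle $T_\Phi\otimes H^1(\OO_\Gamma)$. So the invariant is the Euler characteristic of $\Phi$. For $\eta=\OO$ this is $\chi(Q^4)=6$, and for $\eta=\eta_1$ it is $\chi(Q^3)=4$.
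\end{proof}

In (1) we have $\cT^1_X=\OO_\Gamma(-2)$. In (2), $\cT^1$ of the fiber $X_{\eta,0}$ is the line bundle $\eta^2$ of degree zero on $\Gamma$. So deformation invariance fails if global generation is weakened to nefness.

\end{document}
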